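# A short proof that amenability characterizes nuclearity for non-Hausdorff étale groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss and Martínez proved that the reduced C\*-algebra of a possibly non-Hausdorff étale groupoid is nuclear exactly when the groupoid is amenable, that it then equals the full C\*-algebra, and that nuclearity of the essential C\*-algebra implies essential amenability. We give a short direct proof. One direction is a pointwise Cauchy–Schwarz inequality. The other is an explicit factorization through matrices over a commutative algebra, checked on one bisection at a time. The Hausdorff case is not assumed.

## 1. Statement and context

Let $G$ be an étale groupoid with locally compact Hausdorff unit space $X$, source map $s$ and range map $r$. Put $G_x=s^{-1}(x)$. Compact sets need not be Hausdorff or closed.

For an open bisection $U$, extend the functions in $C_c(U)$, and those in the space $B_b(U)$ of bounded Borel functions, by zero to $G$. We use three spaces $\mathcal C\subseteq\mathcal P\subseteq\mathcal B$:

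- $\mathcal C$ is the linear span of the spaces $C_c(U)$.
- $\mathcal P$ is the algebra generated by $\mathcal C$ under pointwise multiplication. It is denoted $\mathfrak A_c(G)$ in [BM].
- $\mathcal B$ consists of the bounded Borel functions that vanish outside some compact set.

**Juxtaposition denotes convolution, and a dot denotes the pointwise product.** Both $\mathcal C$ and $\mathcal B$ are convolution \*-algebras, with
$$a^*(g)=\overline{a(g^{-1})},\qquad (a^*b)(g)=\sum_{h\in G_{r(g)}}\overline{a(h)}\,b(hg).$$
Let $\lambda_x$ be their representation on $\ell^2(G_x)$ by left convolution. Then $C^*_{\max}(G)$ is the enveloping C\*-algebra of $\mathcal C$, and $C_r^*(G)$ is its completion in the norm $\|a\|_r=\sup_x\|\lambda_x(a)\|$.

Each $a\in C_r^*(G)$ defines a function $a(g)=\langle\delta_g,\lambda_{s(g)}(a)\delta_{s(g)}\rangle$, which is a uniform limit of functions in $\mathcal C$. We have $(a^*a)(x)=\sum_{g\in G_x}|a(g)|^2$. The essential algebra [EP, KM] is $C^*_{\rm ess}(G)=C^*_r(G)/J$, where $J$ is the singular ideal
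$$J=\{a\in C^*_r(G): (a^*a)|_X\text{ vanishes outside a meagre subset of }X\}.$$
An arrow is *dangerous* if some net converges both to it and to a different arrow. Let $D$ be the set of dangerous arrows.

**Definition** ([BM, §5.1]). Let $H$ be $G$ or $G\setminus D$. A *Reiter net on $H$* is a net of nonnegative functions $\xi_\nu\in\mathcal B$ such that

- $\xi_\nu^*\xi_\nu\le1$ on $H\cap X$, and
- $\xi_\nu^*\xi_\nu\to1$ uniformly on $K\cap H$ for every compact $K\subseteq G$.

The groupoid is *Borel amenable* if there is a Reiter net on $G$, and *amenable* if there is one in $\mathcal P$. It is *essentially amenable* if there is a Reiter net on $G\setminus D$ in $\mathcal P$.

**Theorem 1.** *Let $G$ be an étale groupoid with locally compact Hausdorff unit space.*

1. *$C_r^*(G)$ is nuclear if and only if $G$ is amenable, if and only if $G$ is Borel amenable. In this case the canonical map $C^*_{\max}(G)\to C^*_r(G)$ is an isomorphism.*
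2. *If $C^*_{\rm ess}(G)$ is nuclear, then $G$ is essentially amenable.*

### Previous proofs

The Hausdorff case is classical; see [AR] and [BO, Theorem 5.6.18].

For groupoids covered by countably many open bisections, Theorem 1 is the main result of Buss and Martínez [BM, Theorem A and §5.2]. They introduce C\*-completions of $\mathcal B$ and extend all representations of $\mathcal C$ to $\mathcal B$. They construct Herz–Schur multipliers on the maximal completion by a dilation argument, prove that this completion is nuclear, and descend along a max-injective inclusion.

The simplest other proof I know is that of Brix, Gonzales, Hume and Li [BGHL, §6]. They reduce to the Hausdorff case using Timmermann's Hausdorff cover and an improved extension lemma for representations [BGHL, Lemma 6.7]. With amenability expressed through the cover, they characterize nuclearity of $C_r^*(G)$ without any countability assumption. They also prove a version of (2) for groupoids covered by countably many open bisections. For σ-compact groupoids they further compare with the definition of amenability in [R], which we do not discuss.

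### What is new

The contribution is the proof, which occupies Sections 2 and 3.

- Nuclearity and $C^*_{\max}(G)=C_r^*(G)$ follow together from the identity (4) below. Applied to a function on a bisection $V$, *every summand* of this identity is again supported in $V$. So the Riesz representation theorem on single bisections, which are Hausdorff, is enough. We need no Hausdorff cover, no extension of representations to $\mathcal B$, no completion of $\mathcal B$, and no dilation argument.
- In the converse direction, the inequality (3) replaces the approximate-intertwining estimate in a Hilbert module used in [BM]. Part (2) needs no faithful representation of $C^*_{\rm ess}(G)$ and no countability assumption.

Section 4, which Theorem 1 does not use, recovers the remaining assertions of the detailed theorems in [BM, §5.2].

Several ingredients are borrowed. The factorization is modelled on the classical one for amenable groups and crossed products [BO, §§2.6, 4.2, 4.3]; compare [H, §5.4] for Hausdorff groupoids. Biduals are used to handle non-Hausdorffness in [BEM, BM23]. Measures on bisections are the first step of the extension lemma in [BM, §4]. The function $\zeta$ below is the one in [BO, Theorem 5.6.18]. Lemma 2 reproves facts from [BM, §3].

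### Standard facts

We use two elementary facts about étale groupoids.

**(G1)** Every compact $K\subseteq G$ is covered by finitely many compact sets $K_i\subseteq U_i$, with $U_i$ open bisections. There are $u_i\in C_c(U_i)$ with $0\le u_i\le1$ and $u_i=1$ on $K_i$. Each $K_i$ is closed in $U_i$, hence Borel.

**(G2)** We have $\|a\|_\infty\le\|a\|_r\le\|a\|_{\max}$ on $\mathcal C$, with equality on each $C_c(U)$. The functions $e\in C_c(X)$ with $0\le e\le1$ form an approximate unit in every C\*-completion of $\mathcal C$ or $\mathcal B$.

We also use the following textbook facts, where "c.p." means completely positive.

**(C1)** A C\*-algebra $A$ is nuclear if its identity map is a point-norm limit of composites of c.p. contractions $A\to M_n\to A$. This is equivalent to $A\otimes_{\max}E=A\otimes_{\min}E$ for all C\*-algebras $E$ [BO, Theorem 3.8.7]. Matrix algebras over commutative C\*-algebras are nuclear.

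**(C2)** A positive map on a commutative C\*-algebra is c.p. A c.p. map $\theta$ has norm $\lim\|\theta(e_\lambda)\|$ for any approximate unit $(e_\lambda)$. The map $\theta\otimes\mathrm{id}_E$ has norm at most $\|\theta\|$ for both the maximal and the minimal tensor product [BO, Theorem 3.5.3].

**(C3)** For a locally compact Hausdorff space $W$, each sup-norm bounded functional on $C_c(W)$ is integration against a unique complex Radon measure.

## 2. Nuclearity implies amenability

**Lemma 2.**

(a) *$g\in D\iff s(g)\in D\iff r(g)\in D$.*

(b) *Elements of $J$ vanish on $G\setminus D$. Hence $|a(g)|\le\|a\|_{\rm ess}$ for $a\in\mathcal C$ and $g\notin D$.*

*Proof.* (a) If $g_i$ converges to $g$ and to $h\neq g$, then $r(g)=r(h)$, and $g_i^{-1}g_i$ converges to both $s(g)$ and $g^{-1}h\ne s(g)$.

Conversely, let $x_i$ converge to $s(g)$ and to $k\ne s(g)$. Choose an open bisection $U\ni g$. Eventually $x_i=s(g_i)$ with $g_i\in U$. Then $r(k)=s(g)$, and $g_i=g_ix_i$ converges to both $g$ and $gk\ne g$. The statement for $r$ follows from $D=D^{-1}$.

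(b) Fix $g\notin D$. We claim that every $a\in C_c(U)$ is continuous at $g$. This is clear if $g\in U$. If $g\notin U$, then $a$ vanishes near $g$: otherwise a net in the compact support $L\subseteq U$ of $a$ would converge to $g$, and a subnet would also converge to a point of $L$. By linearity and uniform limits, every element of $C_r^*(G)$ is continuous at $g$.

An element of $J$ vanishes on $s^{-1}(Z)$ for some comeagre $Z\subseteq X$. This set is dense in $G$, by Baire's theorem and openness of $s$. So the contractive functional $a\mapsto a(g)$ vanishes on $J$ and descends to the quotient. ∎

**Proposition 3.** *Let $H$ be $G$ or $G\setminus D$. Let $\|\cdot\|$ be a C\*-seminorm on $\mathcal C$ such that $|a(g)|\le\|a\|$ for all $a\in\mathcal C$ and $g\in H$. If the Hausdorff completion $Q$ is nuclear, then there is a Reiter net on $H$ in $\mathcal P$.*

*Proof.* Fix a compact set $K$ and $\varepsilon>0$, and take $K_i,u_i$ as in (G1). Then $\|u_i\|\le1$ by (G2). Nuclearity and a slight rescaling give a c.p. map $\beta:M_n\to Q$ and contractions $m_i\in M_n$ with
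$$\|\beta(1)\|<1,\qquad\|\beta(m_i)-u_i\|<\varepsilon.\tag{1}$$
The matrix $[\beta(e_{pq})]\in M_n(Q)$ is positive, so it equals $b^*b$ for some $b\in M_n(Q)$. Thus
$$\beta(m)=\sum_{k,p,q}m_{pq}\,b_{kp}^*b_{kq}.\tag{2}$$
The inequalities (1) survive small perturbations of the $b_{kp}$. We may therefore assume that all $b_{kp}$ lie in $\mathcal C$, and that (2) defines a map $\beta:M_n\to\mathcal C$.

Regard $b(h)=(b_{kp}(h))_{k,p}$ as a vector in $\mathbb C^n\otimes\mathbb C^n$, and put $\zeta(h)=\|b(h)\|$. Evaluating (2) at $g$ gives
$$|\beta(m)(g)|=\Big|\sum_{h\in G_{r(g)}}\langle b(h),(1\otimes m)\,b(hg)\rangle\Big|\le\|m\|\,(\zeta^*\zeta)(g),\tag{3}$$
with equality if $m=1$ and $g\in X$. Since $u_i=1$ on $K_i$, it follows from (1) and (3) that
$$\zeta^*\zeta\le1\ \text{ on }H\cap X,\qquad \zeta^*\zeta\ge1-\varepsilon\ \text{ on }H\cap K.$$

It remains to move $\zeta$ into $\mathcal P$. We have $\zeta\cdot\zeta=\sum|b_{kp}|^2\in\mathcal P$. On any interval $[0,c]$, the function $\sqrt t$ is a uniform limit of polynomials $p$ with $0\le p(t)\le\sqrt t$. (For $c=1$, iterate $p\mapsto p+(t-p^2)/2$ starting from $0$; in general, rescale.) These polynomials have no constant term, so $\xi=p\circ(\zeta\cdot\zeta)$ lies in $\mathcal P$, and $0\le\xi\le\zeta$. If $\zeta$ is supported in $N$ bisections, then
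$$\|\zeta^*\zeta-\xi^*\xi\|_\infty\le2N\|\zeta\|_\infty\|\zeta-\xi\|_\infty<\varepsilon$$
for a suitable $p$.

So $\varphi=\xi^*\xi$ is at most $1$ on $H\cap X$ and at least $1-2\varepsilon$ on $H\cap K$. Cauchy–Schwarz and Lemma 2(a) give $\varphi(g)^2\le\varphi(r(g))\varphi(s(g))\le1$ for $g\in H$. The functions $\xi$, indexed by $(K,\varepsilon)$, form the required net. ∎

Apply Proposition 3 to the reduced norm with $H=G$. This shows that nuclearity of $C_r^*(G)$ implies amenability. By Lemma 2(b), it also applies to the essential seminorm with $H=G\setminus D$. This proves Theorem 1(2).

## 3. Amenability implies nuclearity

Fix a nonnegative $\xi\in\mathcal B$. Take $K_i,U_i,u_i$ ($1\le i\le n$) as in (G1), for a compact set outside which $\xi$ vanishes. Let $\xi_i$ equal $\xi$ on $K_i\setminus\bigcup_{j<i}K_j$ and $0$ elsewhere. Then $\xi=\sum_i\xi_i$ and $u_i\cdot\xi_i=\xi_i$. Define
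$$\Phi:\mathcal B\to M_n(B_b(X)),\qquad\Phi(a)_{ij}=(\xi_i\,a\,\xi_j^*)|_X .$$

**Lemma 4.** *The restriction $\Phi|_{\mathcal C}$ extends to a c.p. map $C_r^*(G)\to M_n(B_b(X))$. For all $a\in\mathcal B$,*
$$\sum_{i,j}u_i^*\,\Phi(a)_{ij}\,u_j=(\xi^*\xi)\cdot a.\tag{4}$$

*Proof.* Let $T_x:\mathbb C^n\to\ell^2(G_x)$ send the $j$-th basis vector to $\xi_j^*|_{G_x}$. These vectors have disjoint supports of at most one point each, so $\|T_x\|\le\|\xi\|_\infty$. The first claim follows from
$$\Phi(a)(x)=T_x^*\lambda_x(a)T_x.\tag{5}$$

If $h\in U_i$ and $hg\in U_j$, then $\Phi(a)_{ij}(r(h))=\xi_i(h)\,a(g)\,\xi_j(hg)$, because $U_i$ and $U_j$ are bisections. Hence
$$(u_i^*\Phi(a)_{ij}u_j)(g)=\sum_{h\in G_{r(g)}}u_i(h)\,\Phi(a)_{ij}(r(h))\,u_j(hg)=a(g)\sum_{h\in G_{r(g)}}\xi_i(h)\,\xi_j(hg).$$
Summing over $i$ and $j$ gives (4). ∎

The entries of $\Phi(a)$ are only Borel, so we interpret (4) in the bidual of $A=C^*_{\max}(G)$.

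Let $V$ be an open bisection. By (G2) and (C3), each $\omega\in A^*$ is given on $C_c(V)$ by a Radon measure $\mu_{\omega,V}$ on $V$ of norm at most $\|\omega\|$. For $f\in B_b(V)$, define $[f]_V\in A^{**}$ by
$$\langle[f]_V,\omega\rangle=\int_Vf\,d\mu_{\omega,V}.$$
The map $f\mapsto[f]_V$ is a linear contraction, and it is the identity on $C_c(V)$. For $V=X$ it is positive, since positive functionals give positive measures on $X$. So $[\,\cdot\,]_X$ is c.p. We need just one more property of these maps.

**Lemma 5.** *Suppose $F\in B_b(X)$ vanishes outside the open set $W=X\cap U_iVU_j^{-1}$. Then $u_i^*Fu_j\in B_b(V)$, and*
$$u_i^*\,[F]_X\,u_j=[u_i^*Fu_j]_V .$$

*Proof.* For $x\in W$, let $h_x\in U_i$ and $k_x\in U_j$ be the arrows with range $x$. The map $\tau(x)=h_x^{-1}k_x$ is a homeomorphism of $W$ onto the open subset $V\cap U_i^{-1}U_j$ of $V$. The function $u_i^*Fu_j$ vanishes outside $\tau(W)$. Its value at $\tau(x)$ is $c(x)F(x)$, where $c(x)=u_i(h_x)u_j(k_x)$ is bounded and continuous.

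Fix $\omega\in A^*$ and put $\omega'(a)=\omega(u_i^*au_j)$. Paired with $\omega$, the two sides of the asserted identity are
$$\int_WF\,d\mu_{\omega',X}\qquad\text{and}\qquad\int_{\tau(W)}(c\cdot F)\circ\tau^{-1}\,d\mu_{\omega,V}.$$
Each is the integral of $F$ against a complex Radon measure on $W$. For $F\in C_c(W)$, both equal $\omega(u_i^*Fu_j)$. By (C3), the two measures coincide. ∎

The last lemma is a standard tensor product argument.

**Lemma 6.** *Let $q:A\to A_r$ be a surjective \*-homomorphism of C\*-algebras. Let $\Theta_\nu:A_r\to A^{**}$ be a net of contractions, each a composite of two c.p. maps through a nuclear C\*-algebra. Suppose $\|\Theta_\nu(q(a))-a\|\to0$ for all $a$ in a dense subset of $A$. Then $q$ is an isomorphism and $A$ is nuclear.*

*Proof.* The convergence holds for all $a\in A$, so $q$ is injective. Identify $A_r$ with $A$.

Let $z$ lie in the kernel of $A\otimes_{\max}E\to A\otimes_{\min}E$. If $\Phi:A\to N$ is c.p. and $N$ is nuclear, then $(\Phi\otimes\mathrm{id})(z)=0$ in $N\otimes_{\max}E=N\otimes_{\min}E$. Hence $(\Theta_\nu\otimes\mathrm{id})(z)=0$ for all $\nu$.

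The contractions $\Theta_\nu\otimes\mathrm{id}$ converge pointwise to the canonical map $A\otimes_{\max}E\to A^{**}\otimes_{\max}E$. This map is injective: given commuting representations of $A$ and $E$, the normal extension of the first to $A^{**}$ still commutes with the second. So $z=0$. ∎

**Proof of Theorem 1(1).** Nuclearity implies amenability by Section 2, and amenability trivially implies Borel amenability.

Now let $\xi$ belong to a Reiter net on $G$, and put $\varphi=\xi^*\xi$. Consider the c.p. maps
$$C_r^*(G)\xrightarrow{\ \Phi\ }M_n(B_b(X))\xrightarrow{\ \Psi\ }A^{**},\qquad\Psi(F)=\sum_{i,j}u_i^*\,[F_{ij}]_X\,u_j .$$
Let $V$ be an open bisection and $a\in C_c(V)$. By definition, $\Phi(a)_{ij}$ vanishes outside $X\cap U_iVU_j^{-1}$. Lemma 5 and (4) therefore give
$$\Psi\Phi(a)=[\varphi\cdot a]_V.\tag{6}$$

Take $V=X$ and let $a$ run through the approximate unit of (G2). Then (6) gives $\|\Psi\Phi\|\le\sup_X\varphi\le1$. For arbitrary $V$, it gives
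$$\|\Psi\Phi(a)-a\|\le\|(\varphi-1)\cdot a\|_\infty ,$$
which tends to $0$ along the Reiter net. The spaces $C_c(V)$ span $\mathcal C$, so Lemma 6 shows that $C^*_{\max}(G)=C_r^*(G)$ and that this algebra is nuclear. ∎

## 4. Complement: the Borel algebras

The detailed theorems in [BM, §5.2] also make assertions about the auxiliary algebras used there. We derive these for completeness.

Let $H$ be $G$ or $G\setminus D$. By Lemma 2(a), $\mathcal B_H=\{a|_H:a\in\mathcal B\}$ is a quotient \*-algebra of $\mathcal B$. Let $B_{\max}(H)$ be its enveloping C\*-algebra, and let $B_r(H)$ be its completion in the norm $\sup_{x\in H\cap X}\|\lambda_x(a)\|$. For $H=G\setminus D$, these are the algebras $B_{\rm ess,max}(G)$ and $B_{\rm ess}(G)$ of [BM].

Let $C^*_{\rm ess,max}(G)$ be the enveloping C\*-algebra of $\mathcal C/(\mathcal C\cap J)$. By Lemma 2(b), restriction induces a \*-homomorphism $\psi:C^*_{\rm ess,max}(G)\to B_{\max}(G\setminus D)$.

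**Theorem 7.**

(a) *$B_r(H)$ is nuclear if and only if there is a Reiter net on $H$. In this case $B_{\max}(H)=B_r(H)$.*

(b) *If $B_{\max}(G)=B_r(G)$, then $C^*_{\max}(G)=C_r^*(G)$.*

(c) *Suppose $G$ is covered by countably many open bisections, and let $H=G\setminus D$. If $B_{\max}(H)=B_r(H)$, then $\ker\psi$ is the kernel of $C^*_{\rm ess,max}(G)\to C^*_{\rm ess}(G)$. If there is a Reiter net on $H$ and $\psi\otimes_{\max}\mathrm{id}_E$ is injective for every $E$, then $C^*_{\rm ess}(G)$ is nuclear.*

*Proof.* (a) If $B_r(H)$ is nuclear, repeat the proof of Proposition 3 with $b_{kp}\in\mathcal B$, and take $\xi=\zeta\in\mathcal B$.

For the converse, let $L\subseteq X$ be compact. Let $N_L$ consist of the restrictions to $H$ of the functions in $B_b(X)$ that vanish outside $L$. This \*-subalgebra of $\mathcal B_H$ is a commutative C\*-algebra in the sup norm, being a homomorphic image of one. So every representation of $\mathcal B_H$ is contractive on $N_L$. By the C\*-identity,
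$$\|a\|_{B_{\max}(H)}\le\sup_H|a|\tag{7}$$
whenever $a\in\mathcal B$ vanishes outside a compact subset of an open bisection. Such functions span $\mathcal B$.

Given $\xi$ in a Reiter net on $H$, use the notation of Section 3 and put $L=\bigcup_i r(K_i)$. By (5), $\Phi$ induces a c.p. map $B_r(H)\to M_n(N_L)$. Compose it with the c.p. map $F\mapsto\sum u_i^*F_{ij}u_j\in B_{\max}(H)$. By (4), the composite sends $a\in\mathcal B_H$ to $(\xi^*\xi)\cdot a$. By (7) and the approximate unit, these composites are contractive and converge to the identity on $\mathcal B_H$. Now apply Lemma 6.

(b) Only here do we need to extend representations as in [BM, BGHL]. Let $A=C^*_{\max}(G)$. By (C3), $[f]_U=[f]_V$ for $f\in B_b(U\cap V)$. Suppose that $\sum_i f_i=0$ is a finite sum with $f_i\in B_b(V_i)$, and put $S_j=V_j\setminus\bigcup_{i<j}V_i$. Then
$$\sum_i[f_i]_{V_i}=\sum_j\Big[\sum_if_i\cdot1_{S_j}\Big]_{V_j}=0 .$$
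So the brackets define a linear map $\pi:\mathcal B\to A^{**}$ that is the identity on $\mathcal C$.

The identities $[f]_U=([f^*]_{U^{-1}})^*$ and $[f]_U[f']_V=[ff']_{UV}$ hold for $f\in C_c(U)$ and $f'\in C_c(V)$. Paired with $\omega\in A^*$, each side is, in each variable separately, integration against a complex Radon measure. By (C3), the identities extend to bounded Borel functions, one variable at a time. Thus $\pi$ is a \*-homomorphism. For $a\in\mathcal C$ we obtain
$$\|a\|_{\max}=\|\pi(a)\|\le\|a\|_{B_{\max}(G)}=\|a\|_r .$$

(c) Let $(V_n)$ be a countable cover of $G$ by open bisections. If $x\in D\cap X$, then a net of units converges to $x$ and to some $k\in\overline X\setminus X$, and $s(k)=x$. The set $\overline X\setminus X$ is nowhere dense, since $X$ is open. So
$$D\cap X\subseteq\bigcup_ns\big(V_n\cap(\overline X\setminus X)\big)$$
is meagre. Hence $\bigcap_{x\in X\setminus D}\ker\lambda_x\subseteq J$. The reverse inclusion holds by Lemma 2, since the matrix entries of $\lambda_x(a)$ are the values $a(hk^{-1})$ with $h,k\in G_x$.

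Therefore $C^*_{\rm ess}(G)\subseteq B_r(H)$, and $\psi$ followed by $B_{\max}(H)\to B_r(H)$ is the quotient map onto $C^*_{\rm ess}(G)$. This proves the first claim.

Under the hypotheses of the second claim, $\psi$ is injective, so $C^*_{\rm ess,max}(G)=C^*_{\rm ess}(G)$ by (a) and the first claim. By (a), $B_{\max}(H)$ is nuclear. Hence the injective map $\psi\otimes_{\max}\mathrm{id}_E$ factors through $C^*_{\rm ess}(G)\otimes_{\min}E$ for every $E$, and $C^*_{\rm ess}(G)$ is nuclear. ∎
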